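\documentclass{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Transition exponents of a trapped interacting Bose gas: exact values and continuous dependence on the repulsive core}\\[0.8cm]
{\bf ABSTRACT}
\end{center}

We derive the transition exponents of interacting bosons in a three-dimensional isotropic harmonic trap from the many-body Hamiltonian, in the semiclassical mean-field limit. The repulsion behaves as $g|x|^{-s}$ at short distances, with $0\le s<2$ and $g$ small but fixed. Let $t$ be the reduced temperature. For a bounded potential ($s=0$) the condensate fraction is of order $|t|$ and the specific heat jumps, as in the ideal gas. For every $s>0$ the jump disappears, however weak the coupling. Below the transition the condensate fraction then grows as $|t|^{1+s/2}$ and the specific heat has a cusp $|t|^{s/2}$. Above it the singularity is $t\ln t$ for all $s$. We also obtain the amplitudes for $s>0$. The exponents do not depend on the strength or the tail of the potential, but they vary continuously with its core.

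\section{Introduction}

Non-interacting bosons in a three-dimensional harmonic trap condense sharply when their number $N$ tends to infinity. With $t=(T-T_c)/T_c$, the condensate fraction vanishes as $3|t|$, and the specific heat per particle drops by $9\zeta(3)k_B/\zeta(2)$ at $T_c$~\cite{Pethick}. Goswami, Das and Biswas~\cite{GDB} asked how much of the behavior near $T_c$ is universal. They introduced {\it transition exponents} and evaluated them numerically at finite $N$. In three dimensions they found values close to 1 for the chemical potential and the condensate fraction. For the specific heat they found about 2 above the transition and 1.8 below it. Ideal and interacting gases gave the same values, and they concluded that the exponents do not depend on the interaction.

Calculations at finite $N$ cannot settle this question, for two reasons.
\begin{enumerate}
\item The thermodynamic functions of a finite system are analytic. Their exact exponents are integers, whatever the interaction.
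\item Singularities appear only as $N\to\infty$. This limit has to be taken, with the interaction under control, before $t\to0$.
\end{enumerate}

For the ideal gas much more is known, including finite-size scaling functions~\cite{Koch} and a classification of critical behavior by the density of states~\cite{Camacho}. Local mean-field models indicate that repulsion softens the transition. They give a parabolic condensate, and hence an exponent $5/2$ for its mass~\cite{Martin}, and a numerical Hartree--Fock study found a continuous specific heat~\cite{Sandoval}.

The closest rigorous results concern the semiclassical mean-field limit, which for bosons goes back to Ref.~\cite{BNT}. Deuchert and Seiringer~\cite{DS} derived the limiting free energy for bounded potentials with a small Hessian. They proved condensation and computed the shift of $T_c$ at weak coupling. In their setting the condensate sits at one point. Bae and Seok~\cite{BS} studied the limiting functional for Coulomb repulsion. They proved uniqueness of the minimizer and of the critical temperature, and obtained an obstacle-type formula for the condensate.

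Here we determine the singularities at $T_c$ in this limit, for a class of potentials that includes bounded, Coulomb, Yukawa and power-law repulsions. A singular core forces the condensate to fill a small ball, of radius $R\propto|t|^{1/2}$. The extra specific heat is proportional to the capacity of that ball, which scales as $R^s$. To our knowledge the resulting family of exponents is new.

Sec.~II gives the definitions and derives the large-$N$ limit. Sec.~III states and proves the results on the exponents, and Sec.~IV contains the conclusions.

\section{Theoretical background}

We set the mass, the trap frequency and $k_B$ to one, and write $V(x)=|x|^2/2$. The symbol $\lesssim$ denotes an inequality up to a constant, $c$ is a small positive constant, and $\sim$ means that the ratio tends to one.

\subsection{Transition exponents}

Following Ref.~\cite{GDB}, the exponents of a quantity $X$ are
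\begin{equation}
\lambda_1^{X,\pm}=\lim_{t\to0\pm}\frac{\ln|X(T)-X(T_c)|}{\ln|t|}.
\label{def}
\end{equation}
At finite $N$ the grand partition function is analytic in $(T,\mu)$, and the mean particle number has a positive $\mu$-derivative. By the implicit function theorem, the chemical potential and the specific heat at fixed mean particle number are analytic in $T$. Their exponents are therefore positive integers, and the value 1.8 can only be an effective slope. We apply Eq.~(\ref{def}) after the limit $N\to\infty$, with $T_c$ the temperature at which the condensate appears.

\subsection{Non-interacting bosons}

We take $\hbar=N^{-1/3}$, so that the ideal gas condenses at $T_0=\zeta(3)^{-1/3}$. The local pressure at chemical potential $-z\le0$, divided by $N$, is
\begin{equation}
P(T,z)=-T\int\ln\big(1-e^{-(p^2/2+z)/T}\big)\frac{dp}{(2\pi)^3}.
\label{P}
\end{equation}
This function is jointly convex. Put
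\[
n=-\partial_zP,\qquad \chi=\partial_z^2P,\qquad \theta=\partial_Tn,\qquad \gamma=\partial_T^2P .
\]
Near $z=0$, $P$ is an analytic function plus $(\sqrt2/3\pi)Tz^{3/2}$. Hence, for $T_0/2\le T\le2T_0$,
\begin{equation}
\begin{gathered}
n,\ \theta,\ \gamma,\ |\partial_T\theta|,\ |\partial_T\gamma|,\ |\partial_z\gamma|\lesssim e^{-cz},\qquad
\chi,\ |\partial_T\chi|,\ |\partial_z\theta|\lesssim z^{-1/2}e^{-cz},\\
|\partial_z\chi|\lesssim z^{-3/2}e^{-cz},\qquad
\partial_z\chi\sim-\frac{T}{2^{5/2}\pi}z^{-3/2}\quad(z\to0).
\end{gathered}
\label{Pb}
\end{equation}
Also $0\le n(T,0)-n(T,z)\lesssim\sqrt z$ for all $T\le2T_0$. At $z=V(x)$, the integrals of $n,\chi,\theta,\gamma$ over $x$ are respectively
\begin{equation}
\zeta(3)T^3,\qquad \zeta(2)T^2,\qquad 3\zeta(3)T^2,\qquad 12\zeta(4)T^2 .
\label{ideal}
\end{equation}

\subsection{Interacting bosons}

The Hamiltonian on bosonic Fock space is
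\begin{equation}
H_N=\sum_i\Big(-\frac{\hbar^2}{2}\Delta_i+V(x_i)\Big)+\frac1N\sum_{i<j}v(x_i-x_j),\qquad v=gw,\quad g>0 .
\end{equation}
The scaling is that of Ref.~\cite{DS}. As in Ref.~\cite{GDB}, we use the grand canonical state, with $\mu_N$ chosen to give mean particle number $N$. We assume that, for a positive measure $\alpha$ and some $0\le s<2$,
\begin{equation}
w(x)=\int_{(0,\infty)}e^{-a|x|^2}d\alpha(a),\qquad
\sup_x|x|^sw(x)<\infty,\qquad \lim_{x\to0}|x|^sw(x)=1 .
\label{class}
\end{equation}
Examples are $e^{-|x|^2}$, $e^{-|x|}/|x|$, $|x|^{-s}$ with $s>0$, and $|x|^{-s}(1+|x|^2)^{(s-6)/2}$, which has a $|x|^{-6}$ tail. Write $w_R(x)=R^sw(Rx)$. We need three consequences of Eq.~(\ref{class}).

(i) Both $w$ and $\hat w$ are positive and radially decreasing, and $|\nabla^jw|\lesssim|x|^{-j}w(x/\sqrt2)\lesssim|x|^{-s-j}$.

(ii) If $s>0$, then $\hat w_R(k)$ tends as $R\to0$ to $c_s|k|^{s-3}$, the Fourier transform of $|x|^{-s}$. Indeed, the measures $\alpha_R$ that represent $w_R$ satisfy $\alpha_R(0,a]\lesssim a^{s/2}$, and they converge vaguely by the continuity theorem for Laplace transforms. We may thus pass to the limit in $\hat w_R(k)=\int(\pi/a)^{3/2}e^{-k^2/4a}d\alpha_R$. In particular $\hat w(k)\gtrsim(1+|k|)^{s-3}$.

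(iii) The average of $|x-y|^{-s}$ over the direction of $y$ is
\[
\frac{(|x|+|y|)^{2-s}-\big||x|-|y|\big|^{2-s}}{2(2-s)|x||y|}\lesssim\max(|x|,|y|)^{-s}.
\]
The same average of $w(x-y)$ obeys this bound too, and is continuous away from $x=y=0$.

Let $D(q)=(2\pi)^{-3}\int\hat v|\hat q|^2dk$, which equals $\iint v(x-y)\,dq(x)dq(y)$ for measures of finite energy. Let $\|f\|_*=\int(1+|x|^{-s})|f|\,dx$. By (iii), if $f$ is radial and $\|f\|_*<\infty$, then $v*f$ is continuous and
\begin{equation}
\|v*f\|_\infty\lesssim g\|f\|_*,\qquad D(f)\lesssim g\|f\|_*\|f\|_1 .
\label{star}
\end{equation}

The limiting state consists of a thermal density $0\le\sigma\le n(T,0)$ and a condensate, which is a positive measure $\nu$. With $\rho=\sigma+\nu$ and $\Psi(T,\sigma)=\sup_{z\ge0}[-z\sigma-P(T,z)]$, its free energy is
\begin{equation}
{\cal F}_T(\sigma,\nu)=\int\Psi(T,\sigma)\,dx+\int V\,d\rho+\tfrac12D(\rho).
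\end{equation}
Functionals of this type are studied in Refs.~\cite{DS,BS}. We give the facts needed for the class (\ref{class}).

\medskip\noindent
{\bf Proposition 1.} {\it Among states of total mass one, ${\cal F}_T$ has a unique minimizer. It is radial, and for a unique $\mu=\mu(T)$,
\begin{equation}
W:=V-\mu+v*\rho\ge0,\qquad \sigma=n(T,W),\qquad W=0\ \text{on}\ \supp\nu .
\label{EL}
\end{equation}
Both $\mu$ and $v*\sigma\in L^\infty$ depend continuously on $T$. The minimum $F(T)$ is concave and has a locally Lipschitz derivative.}

\medskip\noindent
{\it Proof.} First minimize ${\cal F}_T-\mu\int d\rho$ with no constraint on the mass, and call the minimum $\Omega(T,\mu)$. We have $\Psi+V\sigma/2\ge-P(T,V/2)$, and $D(\rho)\gtrsim\rho(A)^2$ for each fixed ball $A$. Minimizing sequences therefore have bounded mass and second moment. By weak lower semicontinuity a minimizer exists.

Since $\hat v>0$, the measure $\rho$ is unique, hence radial. Variation of $\sigma$ and $\nu$ gives $\sigma=n(T,W)$ and $W\ge0$ almost everywhere, and $W=0$ $\nu$-almost everywhere. Property (iii) and the lower semicontinuity of $W$ give the pointwise form (\ref{EL}). Thus $\sigma$ and $\nu$ are also unique.

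Locally in $T$ one has $|\partial_T\Psi|\lesssim\sigma(1+|\ln\sigma|)$, and the integral of this is controlled by the mass and the second moment. Compactness and uniqueness then show that the minimizer is weakly continuous in $(T,\mu)$. So its mass is continuous, and so is $v*\sigma\in L^\infty$, because $\sigma$ is bounded and tight.

The mass equals $-\partial_\mu\Omega$ and increases from $0$ to $\infty$. The increase is strict: two minimizers of equal mass coincide, and Eq.~(\ref{EL}) then determines $\mu$. This gives a unique and continuous $\mu(T)$.

Next let $\eta$ have finite energy, and suppose $W'=V-\mu'+v*\eta\ge0$. For any state $(\sigma',\nu')$ of mass one, completing the square gives
\begin{multline}
{\cal F}_{T'}(\sigma',\nu')-\Big[\mu'-\tfrac12D(\eta)-\int P(T',W')\Big]\\
=\tfrac12D(\rho'-\eta)+\int\big[\Psi(T',\sigma')+W'\sigma'+P(T',W')\big]+\int W'd\nu' .
\label{gap}
\end{multline}
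Each term on the right is non-negative. The choice $\eta=\rho$, $\mu'=\mu$ yields
\[
F(T')\ge F(T)-\int[P(T',W)-P(T,W)] .
\]
Now $F$ is concave, because $\Psi$ is concave in $T$. It is touched from below at every point by a function with locally uniformly bounded second derivative. Hence $F'$ exists and is locally Lipschitz. $\Box$

\medskip
We define $n_0(T)=\int d\nu$, $E(T)=F-TF'$ and $C(T)=E'=-TF''$. The specific heat $C$ exists for almost every $T$, and $E$ is its integral. Limits of $C$ are taken along temperatures at which it exists. The next statement identifies these quantities in the many-body system.

\medskip\noindent
{\bf Proposition 2.} {\it As $N\to\infty$ at fixed $T$, the chemical potential, the free energy per particle and the energy per particle tend to $\mu(T)$, $F(T)$ and $E(T)$. The normalized distribution of the momentum $p=-i\hbar\nabla$ converges weakly to
\begin{equation}
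n_0(T)\,\delta(p)+\int f_T(x,p)\frac{dx}{(2\pi)^3},\qquad f_T=\frac1{e^{(p^2/2+W(x))/T}-1}.
\label{mom}
\end{equation}}

\noindent
Thus $n_0$ is the weight of the zero-momentum peak, that is, the condensate fraction in the generalized sense of Girardeau~\cite{Gir}. The specific heat per particle converges to $C$ after averaging over any temperature interval.

\medskip\noindent
{\it Proof.} Let $\Omega_N$ be the grand potential. Fix any $\mu$, with its minimizer $(\sigma,\nu)$. Let $v_\Lambda$ be the part of $v$ with $a\le\Lambda$ in Eq.~(\ref{class}). It is bounded and positive definite, and $v_\Lambda\le v$, $\hat v_\Lambda\le\hat v$. Onsager's argument of completing the square gives
\[
\frac1N\sum_{i<j}v(x_i-x_j)\ge\sum_i\Big[v_\Lambda*\eta(x_i)-\frac{v_\Lambda(0)}{2N}\Big]-\frac N2D(\eta).
\]
Taking for $\eta$ a large multiple of a Gaussian shows that the partition function is finite for all $\mu$.

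Now take $\eta=(1+\delta)\rho$ with $\delta>0$. The continuous functions $W_\Lambda=V-\mu+v_\Lambda*\eta$ increase to $W+\delta\,v*\rho>0$. By compactness, $\inf W_\Lambda>0$ for large $\Lambda$. Expand the ideal-gas grand potential in traces of one-particle heat kernels, and apply the Golden--Thompson inequality to each term. This gives
\[
\liminf_N\Omega_N/N\ge-\tfrac12D(\eta)-\int P(T,W_\Lambda).
\]
The right side tends to $\Omega$ as $\Lambda\to\infty$ and then $\delta\to0$.

For the upper bound, let $f\le f_T$ be non-negative, bounded and compactly supported. Let $\psi^2$ be a Gaussian mollification of $\nu$. Take the quasi-free state with one-particle matrix
\[
\Gamma=\iint f(x,p)\,|x,p\rangle\langle x,p|\,\frac{dx\,dp}{(2\pi\hbar)^3},
\]
where $|x,p\rangle$ are coherent states of width $\sqrt\hbar$, and displace it by $\sqrt N\psi$. By the Berezin--Lieb inequality, its entropy is at least $N(2\pi)^{-3}\iint[(1+f)\ln(1+f)-f\ln f]$. Its one-body and direct energies, divided by $N$, converge to their classical values.

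The exchange terms, divided by $N$, are
\[
\frac1{2N^2}\iint v|\Gamma(x,y)|^2+\frac1N{\rm Re}\iint v\,\Gamma(x,y)\psi(x)\psi(y).
\]
The part containing $v_\Lambda$ is $O(N^{-1/2})$, since ${\rm Tr}\,\Gamma^2\lesssim N$. For the rest we use $|\Gamma(x,y)|^2\le\Gamma(x,x)\Gamma(y,y)$. The densities $\Gamma(x,x)/N$ and $\psi^2$ are uniformly bounded and integrable, so this part is $O(\|v-v_\Lambda\|_1)$, which vanishes as $\Lambda\to\infty$. Removing the truncation and the mollification gives $\Omega_N/N\to\Omega$.

Concavity in $\mu$ and strict monotonicity of the mass now give the convergence of $\mu_N$ and of the free energy. Concavity in $T$ and differentiability of $F$ give the convergence of the energy.

Finally, let $\beta(p)$ be bounded, continuous and zero near $p=0$. For small $|\epsilon|$ the lower bound also holds, along $\mu_N\to\mu(T)$, with kinetic energy $p^2/2+\epsilon\beta(p)$. Call the corresponding pressure $P_\epsilon$. The Gibbs variational principle gives
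\[
\liminf_N\frac\epsilon N\Big\langle\sum_i\beta(p_i)\Big\rangle\ge\int[P(T,W)-P_\epsilon(T,W)].
\]
Letting $\epsilon\to0$ from both sides shows that $N^{-1}\langle\sum_i\beta(p_i)\rangle\to(2\pi)^{-3}\iint\beta f_T$. The total mass is one, so Eq.~(\ref{mom}) follows. $\Box$

\section{Results}

\subsection{Exponents and amplitudes}

{\bf Theorem.} {\it Let $w$ satisfy Eq.~(\ref{class}) with $0\le s<2$. There is $g_0>0$ such that the following holds for each fixed $g\in(0,g_0)$. There is a temperature $T_c=T_0+O(g)$ such that $n_0(T)>0$ exactly when $T<T_c$. There are also constants
\begin{gather*}
\kappa=\frac{3\zeta(3)}{\zeta(2)}+O(g),\qquad b=-\kappa+O(g),\qquad \omega_*=1+O(g),\\
C_c=\frac{12\zeta(4)}{\zeta(3)}-\frac{9\zeta(3)}{\zeta(2)}+O(g),
\end{gather*}
with the following properties.

{\rm(a)} As $t\to0+$,
\begin{equation}
\mu(T)-\mu(T_c)\sim bT_ct,\qquad C(T)-C_c\sim-\Big(\frac{\kappa T_c}{\omega_*}\Big)^3\,t\ln\frac1t .
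\label{above}
\end{equation}

{\rm(b)} If $s=0$, then for all sufficiently small $t<0$,
\begin{equation}
n_0(T)=(3+O(g))|t|,\qquad C(T)-C_c=\frac{9\zeta(3)}{\zeta(2)}+O(g).
\end{equation}

{\rm(c)} If $s>0$, then as $t\to0-$ we have $\mu(T)-\mu(T_c)\sim bT_ct$ and
\begin{equation}
n_0(T)\sim B|t|^{1+s/2},\qquad C(T)-C_c\sim\Big(1+\frac s2\Big)\kappa B\,|t|^{s/2},
\label{below}
\end{equation}
where
\begin{equation}
B=\frac{\Gamma(\frac32)}{\Gamma(\frac{3-s}2)\Gamma(2+\frac s2)}\;\frac{\kappa T_c}{g}\Big(\frac{2s\kappa T_c}{3\omega_*^2}\Big)^{s/2}.
\end{equation}}

Here $\omega_*$ is the frequency of the effective potential at the trap center at $T_c$. The constants $\kappa$, $b$ and $C_c$ are defined by Eqs.~(\ref{phic}) and (\ref{Cc}). Table~1 lists the exponents. The rest of this section proves the theorem.

\begin{table}[h]
\caption{Transition exponents as $N\to\infty$. The last column carries a logarithmic correction.}
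\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
Interaction & $\lambda_1^{n_0,-}$ & $\lambda_1^{C,-}$ & $\lambda_1^{\mu,+}$ & $\lambda_1^{C,+}$\\\hline
None & 1 & jump & 1 & 1\\
Bounded ($s=0$) & 1 & jump & 1 & 1\\
Core $|x|^{-s}$, $0<s<2$ & $1+s/2$ & $s/2$ & 1 & 1\\
Coulomb, Yukawa ($s=1$) & $3/2$ & $1/2$ & 1 & 1\\\hline
\end{tabular}
\end{center}
\end{table}

\subsection{The effective potential}

In this subsection all constants depend only on $w$. We separate the potential of the condensate by writing
\[
W=U+v*\nu,\qquad U=V-\mu+v*\sigma=V-m+h,
\]
where $m=-U(0)$ and $h=v*\sigma-v*\sigma(0)$.

\medskip\noindent
{\bf Lemma 1.} {\it For small $g$ and $T\le2T_0$,
\begin{equation}
|h(x)|\lesssim g(|x|^2+|m|),
\label{h}
\end{equation}
and $\nu\ne0$ exactly when $m>0$. If $0<m\le1$, then
\begin{equation}
\supp\nu\subset\{|x|^2\le5m\},\qquad v*\nu\lesssim m,\qquad gn_0\lesssim m^{1+s/2}.
\label{nu}
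\end{equation}
If $m=0$, then $W=(1+O(g))V$ everywhere, and $W\sim\omega_*^2|x|^2/2$ as $x\to0$ for some $\omega_*=1+O(g)$.}

\medskip\noindent
{\it Proof.} The density $\sigma$ is bounded and has mass at most one, so $|h|\lesssim g$. The function
\[
M(r)=\sup_x\frac{|h(x)|}{|x|^2+r^2}
\]
is continuous for $r>0$, and $M(r)\lesssim g$ for $r\ge1$. We claim that, when $0<r\le1$ and $r^2\ge|m|$, the bound $M(r)\le1/4$ implies $M(r)\lesssim g$. For small $g$, Eq.~(\ref{h}) then follows by decreasing $r$ continuously from 1.

Assume $M(r)\le1/4$. Then $U\ge(|x|^2-5r^2)/4$. On $\supp\nu$ we have $v*\nu=-U$, so $|x|^2\le5r^2$ and $v*\nu\le5r^2/4$ there.

We extend the last bound by the usual proof of the weak maximum principle~\cite{Landkof}. Let $x'$ be a point of $\supp\nu$ nearest to $x$. Then $|x'-y|\le2|x-y|$ for $y\in\supp\nu$, and so $w(x-y)\lesssim w(x'-y)$. Hence $v*\nu\lesssim r^2$ everywhere, and $W\lesssim|x|^2+r^2$.

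It follows that $\tilde\sigma=\sigma-n(T,0)e^{-|y|^2}$ satisfies $|\tilde\sigma(y)|\lesssim|y|+r$ and $\|\tilde\sigma\|_1\lesssim1$. The subtracted Gaussian contributes to $h$ a smooth radial term of size $O(g|x|^2)$. By symmetry, $\tilde\sigma$ contributes
\begin{equation}
\frac g2\int[w(y+x)+w(y-x)-2w(y)]\,\tilde\sigma(y)\,dy .
\label{second}
\end{equation}
It suffices to consider $|x|\le1$. The region $|y|\le2|x|$ gives $O(g|x|^{3-s}(|x|+r))$. Elsewhere the bracket is $O(|x|^2|y|^{-s-2})$. The region $|y|\ge2$ therefore gives $O(g|x|^2)$. In the remaining region $|y|+r\le|y|(1+r/|x|)$, so it gives at most a constant times
\[
g|x|(|x|+r)\int_{|y|<2}|y|^{-s-1}dy .
\]
Since $s<2$, all three parts are $O(g(|x|^2+r^2))$. This proves the claim.

If $m\le0$, then $U\ge0$. A non-zero $\nu$ would make $W$ positive everywhere, contrary to Eq.~(\ref{EL}). If $m>0$, the condition $W(0)\ge0$ forces $\nu\ne0$. The first two statements in Eq.~(\ref{nu}) are the bounds above with $r^2=m$. The third holds because $v*\nu\gtrsim gn_0m^{-s/2}$ on $\supp\nu$.

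If $m=0$, then $W=V+h$ and $|\tilde\sigma|\lesssim|y|$. Divide (\ref{second}) by $|x|^2$ and let $x\to0$ along a ray. The region $|y|\le2|x|$ gives $O(|x|^{2-s})$, and the rest has a limit by dominated convergence. $\Box$

\medskip
We can now locate the zeros of $m$. At any temperature, $m\ge0$ or $\nu\ne0$ implies $\mu\ge0$, hence $W\le V+v*\rho$. Convexity of $n$ in $z$, Eq.~(\ref{class}) and scaling then give
\[
1\ge\int n(T,V)-\|v*\chi(T,V)\|_\infty\ge(T/T_0)^3-O(g)T^{2-s/2}.
\]
So $m<0$ and $\nu=0$ above $T_0+O(g)$.

Conversely, if $m\le0$ and $T\le2T_0$, then $\nu=0$ and $W\ge(1-O(g))V$. This gives $1\le(1+O(g))(T/T_0)^3$. So $m>0$ below $T_0-O(g)$. The continuous function $m(T)$ thus has a zero, and all its zeros lie within $O(g)$ of $T_0$.

\subsection{Transition temperature and chemical potential}

Let $T_c$ be any zero of $m$, and put $\tau=T-T_c$. A subscript $c$ denotes the value at $T_c$. From now on $\chi,\theta,\gamma$ are evaluated at $(T,W(x))$. Limits $\tau\to0$ are taken at fixed $g$.

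Given a radial function $f$ and a number $\beta$, consider the equations
\begin{equation}
\phi=v*(f-\chi_c\phi)-b',\qquad\int(f-\chi_c\phi)=\beta
\label{lin}
\end{equation}
for a bounded radial function $\phi$ and a number $b'$. Let $\Pi$ subtract from a function its average with weight $\chi_c$. Eliminating $b'$ gives
\[
\phi=\frac{\int f-\beta}{\int\chi_c}+\Pi\,[v*(f-\chi_c\phi)].
\]
We have $\chi_c\lesssim|x|^{-1}e^{-c|x|^2}$, so $\|\chi_c\|_*\lesssim1$. By Eq.~(\ref{star}), the right side is a contraction for small $g$. The solution is therefore unique and continuous, and $\|\phi\|_\infty+|b'|\lesssim\|f\|_*+|\beta|$.

Denote the solution for $f=\theta_c$, $\beta=0$ by $(\phi_c,b)$. Thus
\begin{equation}
\phi_c=v*q_c-b,\qquad q_c=\theta_c-\chi_c\phi_c,\qquad\int q_c=0,\qquad\kappa:=\phi_c(0).
\label{phic}
\end{equation}
Lemma 1 and Eq.~(\ref{ideal}) give $\phi_c=3\zeta(3)/\zeta(2)+O(g)$ uniformly, and $b=-\kappa+O(g)$.

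\medskip\noindent
{\bf Lemma 2.} {\it Let $\tau\to0$. If $s=0$, consider only temperatures with $m\le0$. Then
\begin{equation}
\|U-U_c-\tau\phi_c\|_\infty+|\mu-\mu_c-b\tau|=o(\tau).
\label{resp}
\end{equation}
In particular $m\sim-\kappa\tau$ and $\|W-W_c\|_\infty\lesssim|\tau|$.}

\medskip\noindent
{\it Proof.} Put $\delta=\|U-U_c\|_\infty+|\tau|$, which tends to zero by Proposition 1. Since $|m|\le\delta$, Eq.~(\ref{nu}) gives $\|W-W_c\|_\infty\lesssim\delta$. It also gives $n_0=o(\delta)$, and $v*\nu(x)=o(\delta)$ for each $x\neq0$. (For $s=0$ we have $\nu=0$.)

Write $\sigma-\sigma_c=\tau\theta_c-\chi_c(U-U_c)+r_\tau$. Then $r_\tau/\delta\to0$ at each $x\ne0$. From Eq.~(\ref{Pb}) and $|\sqrt W-\sqrt{W_c}|\le|W-W_c|/\sqrt{W_c}$ we get
\[
|r_\tau|\lesssim\delta\,|x|^{-1}e^{-c|x|^2}.
\]
By dominated convergence, $\|r_\tau\|_*=o(\delta)$.

The pair $(U-U_c,\mu-\mu_c)$ solves Eq.~(\ref{lin}) with $f=\tau\theta_c+r_\tau$ and $\beta=-n_0$. So the left side of Eq.~(\ref{resp}) is $o(\delta)$. This implies $\delta\lesssim|\tau|$, and the lemma follows. $\Box$

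\medskip
There remains the case $s=0$, $m>0$. Here $v\le g$, so
\[
m\le v*\nu(0)\le gn_0\le g\|\sigma-\sigma_c\|_1 .
\]
Each term of $W-W_c=-m+(h-h_c)+v*\nu$ is therefore $O(g\|\sigma-\sigma_c\|_1)$. As in the last proof, $\|\sigma-\sigma_c\|_1\lesssim\|W-W_c\|_\infty+|\tau|$. Hence $\|W-W_c\|_\infty\lesssim g|\tau|$, and
\[
n_0=-\int(\sigma-\sigma_c)=-\tau\Big(\int\theta_c+O(g)+o(1)\Big)=-(3+O(g))\,t
\]
for small $|t|$. This forces $\tau<0$.

In every case, then, $m$ changes sign from positive to negative at each of its zeros. A continuous function with this property has at most one zero. We have proved the uniqueness of $T_c$, the statements about $\mu$, and the first half of part (b).

\subsection{Condensate fraction}

Let $s>0$, and let $I(q)$ be the energy $D(q)$ with $v$ replaced by $|x|^{-s}$. We first recall some explicit Riesz potentials; see Refs.~\cite{Landkof,Byun} for such formulas. Define a distribution $e$ by
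\[
\hat e(k)=\frac{\Gamma(\frac32)}{\Gamma(\frac{3-s}2)}\Big(\frac2{|k|}\Big)^{s/2}J_{s/2}(|k|),\qquad
K_s:=\hat e(0)=\frac{\Gamma(\frac32)}{\Gamma(\frac{3-s}2)\Gamma(1+\frac s2)} .
\]
It has finite energy and is supported in the closed unit ball. For $s>1$ it has the density $(1-|y|^2)_+^{(s-3)/2}/[2\pi\Gamma(\frac{3-s}2)\Gamma(\frac{s-1}2)]$. For $s\le1$ it is the analytic continuation of this density in $s$.

By the Weber--Schafheitlin integral~\cite{Watson}, its potential $u=|\cdot|^{-s}*e$ is
\begin{equation}
u(y)=\frac{\Gamma(\frac32)}{\Gamma(\frac s2)\Gamma(\frac{3-s}2)}\int_0^{\min(1,|y|^{-2})}z^{s/2-1}(1-z)^{(1-s)/2}dz .
\label{u}
\end{equation}
Thus $u=1$ on the unit ball and $u<1$ outside it. Approximating $e$ by shrunken and mollified copies gives $I(e)=K_s$. We call $K_s$ the capacity of the unit ball.

Superposing dilates of $e$ gives the positive density
\[
\nu_*(y)=\int_0^1\ell^{s-3}e(y/\ell)\,d(\ell^2)=\frac{(1-|y|^2)_+^{(s-1)/2}}{2\pi\Gamma(\frac{3-s}2)\Gamma(\frac{s+1}2)},\qquad
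\int\nu_*=\frac{K_s}{1+s/2}.
\]
Its potential is $\int_0^1u(y/\ell)\,d(\ell^2)$. The beta distribution in Eq.~(\ref{u}) has mean $s/3$, so $\int_0^\infty[1-u(y/\ell)]\,d(\ell^2)=s|y|^2/3$. Therefore
\begin{equation}
W_*(y):=\frac s3|y|^2-1+|\cdot|^{-s}*\nu_*=\int_1^\infty[1-u(y/\ell)]\,d(\ell^2).
\end{equation}
This function vanishes on the unit ball and is strictly positive outside it.

For $\tau<0$ define a radius and a rescaled condensate by
\begin{equation}
R^2=\frac{2s\kappa|\tau|}{3\omega_*^2},\qquad \nu_R(A)=\frac{g\,\nu(RA)}{\kappa|\tau|R^s}.
\label{R}
\end{equation}

\noindent
{\bf Lemma 3.} {\it As $\tau\to0-$, $\nu_R\to\nu_*$ weakly, with supports in a fixed ball. For continuous radial $\psi_0$, the energy of $\psi_0\nu_R$ with kernel $w_R$ tends to $I(\psi_0\nu_*)$. For each $\ell>1$ there is $c_\ell>0$ such that $W(x)\ge c_\ell|x|^2$ on $|x|\ge\ell R$ for small $|\tau|$.}

\medskip\noindent
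{\it Proof.} Lemmas 1 and 2 give, locally uniformly in $y$,
\begin{equation}
\frac{W(Ry)}{\kappa|\tau|}=\frac s3|y|^2-1+w_R*\nu_R(y)+o(1).
\label{blow}
\end{equation}
By Eq.~(\ref{nu}), the supports, masses and potentials of the $\nu_R$ are uniformly bounded. The bound on the potential at the origin gives $\nu_R(|y|\le r)\lesssim r^s$.

Let $\nu_\infty$ be a weak limit point. It has finite energy and no atom at the origin. By (iii), the angular averages of $w_R(y-y')$ converge, locally uniformly away from $y=y'=0$, to a continuous kernel. So (\ref{blow}) converges locally uniformly on $y\ne0$ to
\[
W_\infty=\frac s3|y|^2-1+|\cdot|^{-s}*\nu_\infty .
\]
Thus $W_\infty\ge0$ for $y\neq0$, and $W_\infty=0$ $\nu_\infty$-almost everywhere. It follows that
\[
I(\nu_\infty-\nu_*)=-\int W_\infty\,d\nu_*-\int W_*\,d\nu_\infty\le0,
\]
so $\nu_\infty=\nu_*$.

The energies converge because the kernels converge and the region $|y|,|y'|\le r$ contributes only $O(r^s)$. The lower bound on $W$ follows from $W_*>0$ when $|x|/R$ is bounded, and from Eq.~(\ref{h}) when $|x|/R$ is large. $\Box$

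\medskip
Convergence of the mass gives $n_0\sim\kappa|\tau|R^sK_s/[g(1+s/2)]$. This is the first formula in Eq.~(\ref{below}).

\subsection{Specific heat}

The asymptotic formulas above cannot simply be differentiated. We instead bound $F''$ from both sides at each temperature, using Eq.~(\ref{gap}) in the manner of the complementary variational bounds of Prager and Synge~\cite{Prager}.

For $\xi\in C_c^\infty$, let $v^{-1}\xi$ have Fourier transform $\hat\xi/\hat v$. A {\it trial charge} $q$ is a radial function with $\|q\|_*<\infty$, plus possibly, when $s>0$, a radial term $v^{-1}\xi$.

\medskip\noindent
{\bf Lemma 4.} {\it Let $T$ be near $T_c$, and suppose $F''(T)$ exists. Let $\phi=v*q-b'$ for a trial charge $q$, and suppose $W$ has a positive lower bound on $\{\phi\ne0\}$. Let $\psi$ be bounded, and put
\[
Q=D(q)+\int(\gamma-2\theta\phi+\chi\phi^2),\qquad j=\theta-\chi\phi+\psi\nu,\qquad J=\int dj,
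\]
with $\chi\phi=\chi\phi^2=0$ where $\phi=0$. Then
\begin{equation}
0\le Q+F''(T)\lesssim D(j-q)+J^2,
\label{two}
\end{equation}
with a constant that depends only on $w$.}

\medskip\noindent
{\it Proof.} In Eq.~(\ref{gap}) take $T'=T+\epsilon$, $\eta=\rho+\epsilon q$ and $\mu'=\mu+\epsilon b'$. Then $W'=W+\epsilon\phi\ge0$ for small $|\epsilon|$. Call the bracket on the left $G(\epsilon)$. We have $F(T+\epsilon)\ge G(\epsilon)$, with equality at $\epsilon=0$, and $G''(0)=-Q$. Hence
\[
0\le F(T+\epsilon)-G(\epsilon)=\tfrac12\epsilon^2[Q+F''(T)]+o(\epsilon^2).
\]

For the upper bound, let $A=\{1<|x|<2\}$ and choose
\[
\nu'=(1+\epsilon\psi)\nu,\qquad\sigma'=n(T',W')+a_\epsilon1_A/|A| .
\]
Here $a_\epsilon=-\epsilon J+O(\epsilon^2)$ makes the total mass one. The first term on the right of Eq.~(\ref{gap}) is $\frac12\epsilon^2D(j-q-J1_A/|A|)+o(\epsilon^2)$. The integrand of the second term vanishes outside $A$. On $A$, $W$ lies between fixed positive constants, so $\partial_\sigma^2\Psi$ is bounded and this term is $O(a_\epsilon^2)$. The third term is zero, because $W=\phi=0$ on $\supp\nu$. $\Box$

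\medskip
Write $Q_c(q)$ for $Q$ with $b'=b$ and with $\gamma,\theta,\chi$ replaced by their values at $T_c$. Define
\begin{equation}
C_c=T_cQ_c(q_c)=T_c\int(\gamma_c-\theta_c\phi_c).
\label{Cc}
\end{equation}
By Eq.~(\ref{ideal}) this has the value stated in the theorem. By Eq.~(\ref{phic}), $Q_c$ is stationary at $q_c$, so
\begin{equation}
Q_c(q_c+q')=C_c/T_c+D(q')+\int\chi_c\,(v*q')^2 .
\label{stat}
\end{equation}

Errors are measured by $d_\tau(x)=|x|^{-1}\min(1,|\tau|/|x|^2)e^{-c|x|^2}$. This function satisfies
\begin{equation}
\|d_\tau\|_1\lesssim|\tau|\ln(1/|\tau|),\qquad\|d_\tau\|_*\to0 .
\label{d}
\end{equation}
Whenever Lemma 2 applies, Eq.~(\ref{Pb}) gives
\begin{equation}
\begin{gathered}
|\gamma-\gamma_c|+|\theta-\theta_c|\lesssim|\tau||x|^{-1}e^{-c|x|^2}\lesssim d_\tau,\\
|\chi-\chi_c|\lesssim d_\tau\quad\text{wherever}\ W\gtrsim|x|^2 ,
\end{gathered}
\label{coef}
\end{equation}
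where $c$ may decrease from one bound to the next.

\medskip\noindent
{\it Above the transition.} Here $\nu=0$ and $W\gtrsim|x|^2+\tau$. Take $q=q_c$ and $\phi=\phi_c$. Then $|j-q|\lesssim d_\tau$ and $J=\int(j-q)$. By Eqs.~(\ref{star}) and (\ref{d}), the right side of Eq.~(\ref{two}) is $o(\tau\ln\tau)$. Therefore
\[
-F''(T)=\frac{C_c}{T_c}+\int(\chi-\chi_c)\phi_c^2+o(\tau\ln\tau).
\]
For fixed large $L$, the region outside the shell $L\sqrt\tau<|x|<1/L$ contributes $O(\tau)$. Inside the shell, Eq.~(\ref{Pb}) and Lemmas 1 and 2 give
\[
(\chi-\chi_c)\phi_c^2=-\frac{T_c\kappa^3\tau}{2\pi\omega_*^3|x|^3}\,(1+o(1)),
\]
where the $o(1)$ vanishes uniformly as $\tau\to0$ and then $L\to\infty$. The integral of $|x|^{-3}$ over the shell is $2\pi\ln(1/\tau)+O(1)$. This proves part (a).

\medskip\noindent
{\it Below the transition, $s=0$.} Take $q=0$, $\phi=0$ and $\psi=-n_0^{-1}\int\theta$. Then $J=0$, and $D(j)\lesssim g$ because $v\le g$. Hence
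\[
C=T\int\gamma+O(g)=\frac{12\zeta(4)}{\zeta(3)}+O(g)
\]
for small $|t|$. This completes part (b).

\medskip\noindent
{\it Below the transition, $s>0$.} The function $\phi$ must now vanish on the condensate. We achieve this by screening $\phi_c$ with a charge modeled on $e$. Note that $\tau\ln|\tau|=o(R^s)$, since $s<2$.

Let $I^*(f)=(2\pi)^{-3}\int|\hat f|^2|k|^{3-s}dk/c_s$, so that $I^*(u)=I(e)=K_s$. This is the square of a homogeneous Sobolev norm of order $(3-s)/2<3/2$. Small dilations, mollifications and smooth cutoffs at infinity converge in this norm. For any $\varepsilon>0$ we can therefore choose radial functions $u_+,e_-\in C_c^\infty$ and numbers $1<\ell<L$ such that:
\begin{itemize}
\item $u_+=1$ for $|y|\le\ell$, and $u_+=0$ for $|y|\ge L$;
\item $e_-$ is supported in the open unit ball;
\item $I^*(u_+)$, $I(e_-)$ and $\int e_-$ all lie within $\varepsilon$ of $K_s$.
\end{itemize}
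These stay fixed as $\tau\to0$.

Split $q_c=q_{\rm in}+q_{\rm out}$ at $|x|=2LR$, and set
\begin{gather*}
\phi_{\rm out}=v*q_{\rm out}-b,\qquad\xi(x)=u_+(x/R)\,\phi_{\rm out}(x),\\
q=q_{\rm out}-v^{-1}\xi,\qquad\phi=v*q-b=\phi_{\rm out}-\xi .
\end{gather*}
The function $\phi$ is uniformly bounded and vanishes for $|x|\le\ell R$. By Lemma 3, it is allowed in Lemma 4, and Eq.~(\ref{coef}) holds on its support.

{\it Step 1: the screening energy.} We have $|q_{\rm in}|\lesssim d_\tau$ and $\|q_{\rm in}\|_1\lesssim|\tau|$. So $\|v*q_{\rm in}\|_\infty\to0$, $D(q_{\rm in})=o(R^s)$ and $\phi_{\rm out}(0)\to\kappa$. For $|x|\le LR$ and $i=1,2$, dominated convergence gives
\[
R^i|\nabla^i\phi_{\rm out}(x)|\lesssim\int_{|y|>2LR}(R/|y|)^i\,|y|^{-s}|q_c(y)|\,dy\to0 .
\]
Thus $\xi_R=\xi(R\,\cdot)$ tends to $\kappa u_+$ in $C^2$, with fixed support. By (ii), $1/\hat w_R$ converges pointwise and is $O((1+|k|)^3)$ uniformly. Hence
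\begin{equation}
D(v^{-1}\xi)=\frac{R^s}{g}\int\frac{|\hat\xi_R|^2}{\hat w_R}\frac{dk}{(2\pi)^3}=\frac{\kappa^2R^s}{g}\,[I^*(u_+)+o(1)].
\label{screen}
\end{equation}

{\it Step 2: the value of $Q$.} Equations (\ref{d}) and (\ref{coef}) give $Q=Q_c(q)+o(R^s)$. Apply Eq.~(\ref{stat}) with $q'=-q_{\rm in}-v^{-1}\xi$. The function $v*q'=-v*q_{\rm in}-\xi$ is bounded, and
\begin{equation}
\|\chi_c\,v*q'\|_1\le\|q_{\rm in}\|_1\|v*\chi_c\|_\infty+\|\chi_c\xi\|_1\lesssim|\tau| .
\label{small}
\end{equation}
The last term of Eq.~(\ref{stat}) is therefore $O(\tau)$, and
\begin{equation}
Q=\frac{C_c}{T_c}+\frac{\kappa^2R^s}{g}\,[I^*(u_+)+o(1)].
\label{Q}
\end{equation}

{\it Step 3: the error in Lemma 4.} Let $\psi_0=e_-/\nu_*$, a smooth function supported in the open unit ball. Choose $\psi(x)=-\psi_0(x/R)/|\tau|$. Then $j-q=f+(\psi\nu+v^{-1}\xi)$, where
\[
f=(\theta-\theta_c)-(\chi-\chi_c)\phi-\chi_c\,v*q'+q_{\rm in}.
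\]
By Eqs.~(\ref{d}), (\ref{coef}) and (\ref{small}), $\|f\|_1=o(R^s)$ and $\|f\|_*\lesssim1$. So $D(f)=o(R^s)$. For the other part, Lemma 3 and Eq.~(\ref{screen}) give
\begin{align*}
D(\psi\nu+v^{-1}\xi)&=D(\psi\nu)+2\int\xi\psi\,d\nu+D(v^{-1}\xi)\\
&=\frac{\kappa^2R^s}{g}\Big[I(e_-)-2\int e_-+I^*(u_+)+o(1)\Big].
\end{align*}
The bracket is at most $4\varepsilon+o(1)$. Finally $J=\int f-\int q_{\rm in}+\int\psi\,d\nu=O(R^s)$, so $J^2=o(R^s)$.

Insert these bounds and Eq.~(\ref{Q}) in Eq.~(\ref{two}). Letting $\tau\to0-$ and then $\varepsilon\to0$, we obtain
\begin{equation}
C(T)-C_c\sim T_c\,\kappa^2\,\frac{K_sR^s}{g}.
\label{cap}
\end{equation}
With $R$ from Eq.~(\ref{R}), this is the second formula in Eq.~(\ref{below}). The theorem is proved. $\Box$

\section{Conclusions}

In the large-$N$ limit, the transition exponents of a harmonically trapped Bose gas depend on the interaction. For weak potentials of the class (\ref{class}), the linear onset of the condensate and the jump of the specific heat survive exactly when the potential is bounded. A core $|x|^{-s}$ replaces them by the exponents $1+s/2$ and $s/2$, so every condensate exponent between 1 and 2 occurs. The universality proposed in Ref.~\cite{GDB} holds in a narrower form. The exponents above $T_c$ are the same throughout the class, and those below $T_c$ in Table~1 depend only on $s$.

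Equation (\ref{cap}) explains the difference. The factor $K_sR^s/g$ is the capacity of the region occupied by the condensate. For a bounded potential even a point has positive capacity, and the specific heat jumps. For a singular potential the capacity vanishes with $R$, and the jump becomes a cusp. Since $C>C_c$ just below $T_c$, the onset of condensation is then not a maximum of the specific heat.

The results concern small coupling in the mean-field scaling, with $N\to\infty$ taken before $t\to0$. They do not describe the fluctuation-dominated region of a gas with a fixed short-range potential. The condensate fraction is the weight of the zero-momentum peak, and we have not shown that this weight lies in a single orbital. The proof uses $s<2$ in an essential way. Stronger cores, including that of the van der Waals potential used in Ref.~\cite{GDB}, remain open.

\begin{thebibliography}{99}
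\bibitem{Pethick} C. J. Pethick and H. Smith, {\it Bose--Einstein Condensation in Dilute Gases} (Cambridge University Press, 2002).
\bibitem{GDB} S. Goswami, T. K. Das and A. Biswas, {\it Thermodynamic properties of ultracold Bose gas: transition exponents and universality}, arXiv:1007.4926.
\bibitem{Koch} V. V. Kocharovsky and Vl. V. Kocharovsky, {\it Analytical theory of mesoscopic Bose--Einstein condensation in an ideal gas}, arXiv:1511.01610.
\bibitem{Camacho} A. Camacho-Guardian {\it et al.}, {\it Universal critical behavior in ideal Bose--Einstein condensation}, arXiv:2606.11338.
\bibitem{Martin} Ph. A. Martin and J. Piasecki, {\it Self-consistent equation for an interacting Bose gas}, arXiv:cond-mat/0304392.
\bibitem{Sandoval} N. Sandoval-Figueroa and V. Romero-Roch\'{\i}n, {\it Thermodynamics of ultracold trapped gases. Generalized mechanical variables, equation of state and heat capacity}, arXiv:0809.4739.
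\bibitem{BNT} B. Baumgartner, H. Narnhofer and W. Thirring, Ann. Phys. {\bf 150}, 373 (1983).
\bibitem{DS} A. Deuchert and R. Seiringer, {\it Semiclassical approximation and critical temperature shift for weakly interacting trapped bosons}, arXiv:2009.00992.
\bibitem{BS} G.-C. Bae and J. Seok, {\it Measure-valued free-energy minimizers for trapped bosons with repulsive Coulomb interaction}, arXiv:2608.26900.
\bibitem{Gir} M. Girardeau, J. Math. Phys. {\bf 1}, 516 (1960).
\bibitem{Landkof} N. S. Landkof, {\it Foundations of Modern Potential Theory} (Springer, 1972).
\bibitem{Byun} S.-S. Byun, P. J. Forrester, S. N. Majumdar and G. Schehr, {\it Equilibrium measures for higher dimensional rotationally symmetric Riesz gases}, arXiv:2602.03047.
\bibitem{Watson} G. N. Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944), Sec. 13.4.
\bibitem{Prager} W. Prager and J. L. Synge, Quart. Appl. Math. {\bf 5}, 241 (1947).
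\end{thebibliography}

\end{document}
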